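\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\ini}{in}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Binomial regular sequences and ideals of K\"onig type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Hibi and Moradi proved that the Cohen--Macaulay property is independent of the base field for binomial ideals with a special system of parameters, and hence for initial ideals of ideals of K\"onig type and for binomial edge ideals of K\"onig type. We give a short proof, based on the observation that a binomial is a non-zerodivisor modulo a binomial ideal exactly when a certain graph is a forest. The same observation extends the result to all binomial ideals of K\"onig type.
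\end{abstract}

\maketitle

\section*{Introduction}

A monomial or binomial ideal can be read over any field, and it may be Cohen--Macaulay over some fields and not over others. This does not happen for edge ideals of K\"onig graphs \cite{CRT}, nor for binomial edge ideals of traceable graphs \cite{BMS}. Building on \cite{HM}, Herzog, Hibi and Moradi \cite{HHM} found a common explanation. They call a system of parameters \emph{special} if it consists of variables and differences of two variables. Their main theorem \cite[Theorem 1.5]{HHM} says that if $I$ is a binomial ideal in a polynomial ring $S$ and $R=S/I$ has such a system, then the Cohen--Macaulay property of $R$ is independent of the field. They deduce this independence for the initial ideal of an ideal of K\"onig type, and for binomial edge ideals of K\"onig type \cite[Corollaries 1.11 and 3.8]{HHM}.

The proof in \cite{HHM} has two steps. A multiplicity criterion turns the Cohen--Macaulay property into a comparison of two numbers, and an analysis of Buchberger's algorithm shows that these numbers do not depend on the field (for the second step see also \cite[Lemma A.1]{DA}). We need neither step, because we test the parameters for regularity directly. The ring $R$ has a basis of classes of monomials, and in this basis multiplication by a binomial is given by the incidence matrix of a graph. So it is injective if and only if the graph has no cycle, a condition in which the field does not occur.

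Both ingredients are well known, and we include their few lines of proof. The basis belongs to the theory of binomial ideals and congruences; see \cite[Section 1]{ES} and \cite[Proposition 2.4]{DMM}. The statement on incidence matrices is the representability of graphic matroids over every field \cite[Section 5.1]{Ox}. Regular sequences of binomials have been studied from other points of view in \cite{Br} and \cite{FHM}.

Section~\ref{one} contains the proof of the main theorem (Theorem~\ref{main}). In Section~\ref{two} we derive the two statements on ideals of K\"onig type (Theorem~\ref{koenig}). For binomial edge ideals, the argument of \cite[Section 3]{HHM} determines the binomial minimal generators, classifies the complete intersections, finds a union of paths in the graph and computes along each path. We replace these steps by the choice of one extremal vertex. Section~\ref{three} is a supplement on which the earlier sections do not depend. Since the forest criterion needs no grading, it yields the independence of the field for every binomial ideal of K\"onig type (Theorem~\ref{all}), which does not seem to have been recorded. No result of \cite{HHM} or \cite{HM} is used in the proofs.

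\section{Binomial ideals and special systems of parameters}
\label{one}

Let $K$ be a field, let $S=K[x_1,\ldots,x_n]$ be standard graded with graded maximal ideal $\mm$, and let $M$ be the set consisting of $0$ and the monomials of $S$. A \emph{binomial} is a difference $u-v$ with $u,v\in M$; thus monomials are binomials. A \emph{binomial ideal} is an ideal
\[
I=(p_1-q_1,\ldots,p_t-q_t),\qquad p_i,q_i\in M.
\]
To change the base field means to keep these generators and to change $K$.

We use the basic fact that a standard graded algebra with a given homogeneous system of parameters is Cohen--Macaulay if and only if this system is a regular sequence; see \cite[Section 2.1]{BH}.

\begin{Theorem}
\label{main}
Let $I$ be a graded binomial ideal. Assume that over some field $R=S/I$ has a system of parameters $s_1,\ldots,s_d$ consisting of homogeneous binomials, for instance a special one. Then $R$ is Cohen--Macaulay either over every field or over none.
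\end{Theorem}

\begin{proof}
By Lemma~\ref{basis} below, the dimensions of $R$ and $R/(s_1,\ldots,s_d)$ are the same over all fields, so $s_1,\ldots,s_d$ is a system of parameters over all fields. By Lemma~\ref{forest} below, it is a regular sequence over all fields or over none.
\end{proof}

For the two lemmas, $I$ is any binomial ideal. Let $\sim$ be the smallest equivalence relation on $M$ such that $mp_i\sim mq_i$ for all $i$ and all monomials $m$. It is compatible with multiplication and does not involve $K$. We write $[m]$ for the class of $m$, and call the classes other than $[0]$ \emph{nonzero}.

\begin{Lemma}
\label{basis}
Identifying $[m]$ with $m+I$, the nonzero classes form a $K$-basis of $S/I$. If $I$ is graded over one field, then it is graded over every field, and the Hilbert function and the dimension of $S/I$ do not depend on the field.
\end{Lemma}

\begin{proof}
Let $V$ be the vector space with the nonzero classes as a basis, and read $[0]$ as its zero vector. The elements $mp_i-mq_i$ span $I$ over $K$. Hence $m\mapsto[m]$ induces a linear map $S/I\to V$, and $[m]\mapsto m+I$ is a well-defined inverse.

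It follows that $I$ is graded if and only if each nonzero class consists of monomials of one degree. In that case $\dim_K(S/I)_j$ is the number of nonzero classes of degree $j$.
\end{proof}

For a binomial $s=u-v$ we define a graph $\Gamma(I,s)$. Its vertices are all the classes, including $[0]$. For each nonzero class $[m]$ it has one edge, which joins $[um]$ and $[vm]$. Loops and pairs of parallel edges count as cycles.

\begin{Lemma}
\label{forest}
The binomial $s$ is a non-zerodivisor on $S/I$ if and only if $\Gamma(I,s)$ has no cycle. Consequently, whether a sequence of binomials $s_1,\ldots,s_d$ is regular on $S/I$ does not depend on the field.
\end{Lemma}

\begin{proof}
Multiplication by $s$ sends the basis element $[m]$ to $[um]-[vm]$, the difference of the two ends of its edge. We have to decide when these differences are linearly independent.

Along a cycle, the differences add up to zero after a suitable choice of signs. Conversely, suppose that there is no cycle, and consider a nontrivial linear combination of the differences. The edges with nonzero coefficient form a finite forest with at least one edge. This forest has at least two leaves, so it has a leaf other than $[0]$. That leaf is a basis element which occurs in exactly one term. Hence the combination is not zero.

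For the second assertion, apply the first to $s_{k+1}$ and the binomial ideal $I+(s_1,\ldots,s_k)$ for $0\leq k<d$. The remaining requirement, that $I+(s_1,\ldots,s_d)\neq S$, is independent of $K$ by Lemma~\ref{basis}.
\end{proof}

\begin{Example}
Let $I=(x_1x_2,x_2x_3,x_3x_4,x_1x_4)$. Then $x_1-x_2,\,x_3-x_4$ is a special system of parameters of $S/I$. In the graph $\Gamma(I+(x_1-x_2),\,x_3-x_4)$, the edge belonging to $[x_1]$ is a loop at $[0]$. So $S/I$ is not Cohen--Macaulay over any field.
\end{Example}

\section{Initial ideals and binomial edge ideals of K\"onig type}
\label{two}

We first recall the central notion of \cite{HHM}.

\begin{Definition}
A graded ideal $I\subset S$ of height $h$ is of \emph{K\"onig type} with respect to $f_1,\ldots,f_h$ and a monomial order $<$ if the $f_j$ belong to a minimal homogeneous system of generators of $I$ and the monomials $u_j=\ini_<(f_j)$ form a regular sequence, that is, are pairwise coprime.
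\end{Definition}

For each $j$ let $x_{i_j}$ be the first variable dividing $u_j$. As in \cite{HHM}, let $C$ consist of the variables which divide no $u_j$, together with the differences
\begin{equation}
\label{diff}
x_k-x_{i_j},\qquad 1\leq j\leq h,\quad x_k\mid u_j,\quad k\neq i_j.
\end{equation}
Then $C$ has $n-h$ elements. A prime ideal $P\supseteq C$ contains either all or none of the variables dividing a given $u_j$. Therefore:
\begin{equation}
\label{star}
\text{every variable outside $P$ divides some $u_j$ with $u_j\notin P$.}
\end{equation}

If $G$ is a simple graph on $\{1,\ldots,r\}$, its \emph{binomial edge ideal} is the ideal $J_G$ of $S=K[x_1,\ldots,x_r,y_1,\ldots,y_r]$ generated by the binomials $x_ay_b-x_by_a$, one for each edge $\{a,b\}$. Here $n=2r$.

In part (a) of the next theorem $I$ need not be binomial; it is the monomial ideal $\ini_<(I)$ which is read over different fields. The system of parameters in (a) goes back to \cite[Theorem 3.2]{HM}, and that in (b) to \cite[Theorem 3.7]{HHM}.

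\begin{Theorem}
\label{koenig}
Let $I$ be of K\"onig type with respect to $f_1,\ldots,f_h$ and $<$.
\begin{enumerate}
\item[\rm (a)] $C$ is a special system of parameters of $S/\ini_<(I)$, and the Cohen--Macaulay property of this ring is independent of the field.
\item[\rm (b)] If $I=J_G$, then the same two statements hold for $S/I$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The rings $S/I$ and $S/\ini_<(I)$ both have dimension $n-h=|C|$, see \cite[Theorem 3.3.4]{HH}. By Theorem~\ref{main} it is enough to show that a prime ideal $P$ which contains $C$ and the ideal in question contains every variable.

(a) Here $P$ contains all $u_j$, so (\ref{star}) gives the claim.

(b) Each $f_j$ has degree $2$, so it is a $K$-linear combination of the binomials of the edges. No two of these binomials share a monomial. Hence each $u_j$ has the form $x_ay_b$, where $\{a,b\}$ is an edge and $x_ay_b>x_by_a$. Extending $<$ to Laurent monomials in the usual way, we write this inequality as $x_a/y_a>x_b/y_b$.

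Suppose that some variable is not in $P$. By (\ref{star}) there is then a vertex $a$ with $x_a\notin P$. Choose one for which $x_a/y_a$ is smallest. By (\ref{star}) again, some $u_j=x_ay_b$ is not in $P$. Since $x_ay_b-x_by_a\in P$, we get $x_b\notin P$. But $x_b/y_b<x_a/y_a$, contrary to the choice of $a$.
\end{proof}

\section{Arbitrary binomial ideals of K\"onig type}
\label{three}

Other binomial ideals of K\"onig type arise from lattices and polyominoes \cite{HH2, DN}. In general, Theorem~\ref{main} does not apply to such ideals.

\begin{Example}
The principal ideal $I=(x_1^2x_2-x_1x_2^2)$ of $K[x_1,x_2]$ is of K\"onig type and vanishes at $(1,0)$, $(0,1)$ and $(1,1)$. Every homogeneous binomial of positive degree vanishes at one of these points, so none is a parameter of $S/I$. However, $S/I$ is a finite module over $K[x_2^2-x_1]$.
\end{Example}

This suggests allowing inhomogeneous binomials, much as in Nagata's proof of Noether normalization. We use two further standard facts.
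\begin{enumerate}
\item[(i)] Given finitely many inequalities $v<u$ between monomials in a monomial order, there are positive integer weights $w_1,\ldots,w_n$ of the variables such that $w(v)<w(u)$ for each of them, where $w(\cdot)$ is the weighted degree. (Apply \cite[Lemma 3.1.1]{HH} after adding the inequalities $1<x_i$.)
\item[(ii)] A standard graded algebra $R$ is Cohen--Macaulay if and only if $R_\mm$ is. In that case $R$ is equidimensional, and every associated prime of an ideal of height $k$ generated by $k$ elements has height $k$; see \cite[Section 2.1]{BH}.
\end{enumerate}

\begin{Theorem}
\label{all}
Let $I\subset S$ be a graded binomial ideal of height $h$. Assume that over some field an initial ideal $\ini_<(I)$ contains $h$ pairwise coprime monomials $u_1,\ldots,u_h$, as it does when $I$ is of K\"onig type. Then $R=S/I$ is Cohen--Macaulay either over every field or over none.
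\end{Theorem}

\begin{proof}
Write $u_j=\ini_<(f_j)$ with $f_j\in I$. As $f_j$ vanishes in $R$, Lemma~\ref{basis} shows that $u_j\sim v_j$, where $v_j$ is either $0$ or another monomial of $f_j$. Thus $u_j-v_j\in I$ over every field. By (i) we may choose weights with $w(v_j)<w(u_j)$ whenever $v_j\neq0$. Form $C$ from $u_1,\ldots,u_h$, and replace each difference $x_k-x_i$ in (\ref{diff}) by $x_k^{w_i}-x_i^{w_k}$. We obtain $d=n-h$ binomials $s_1,\ldots,s_d$, which are homogeneous of positive degree with respect to the weights.

Now let $K$ be any field. Then $\dim R=d$ by Lemma~\ref{basis}. In view of Lemma~\ref{forest}, it suffices to prove that $R$ is Cohen--Macaulay if and only if $s_1,\ldots,s_d$ is regular on $R$. If the sequence is regular, then $R_\mm$ has depth $d$, so $R$ is Cohen--Macaulay.

For the converse, note that (\ref{star}) also holds for primes containing $s_1,\ldots,s_d$. Hence $(u_1,\ldots,u_h,s_1,\ldots,s_d)$ has radical $\mm$, and so it contains all monomials of weight greater than some number $N$. Write such a monomial as $m=\sum_j\alpha_ju_j+\sum_l\beta_ls_l$, with $\alpha_j$ and $\beta_l$ homogeneous of weights $w(m)-w(u_j)$ and $w(m)-w(s_l)$. Then
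\[
m\equiv\sum_j\alpha_jv_j+\sum_l\beta_ls_l \pmod I,
\]
and all monomials of $\alpha_jv_j$ and of $\beta_l$ have smaller weight than $m$. By induction on the weight, the finitely many monomials of weight at most $N$ generate $R$ as a module over $K[s_1,\ldots,s_d]$. In particular $R/(s_1,\ldots,s_k)$ is finite over $K[s_{k+1},\ldots,s_d]$, and has dimension at most $d-k$.

Suppose that $R$ is Cohen--Macaulay. Since $R$ is equidimensional, $(s_1,\ldots,s_k)R$ has height at least $k$, and hence exactly $k$, for all $k\leq d$. By (ii) its associated primes have height $k$, so for $k<d$ none of them contains $s_{k+1}$. Thus $s_1,\ldots,s_d$ is regular on $R$.
\end{proof}

\end{document}
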